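\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\Mo}{\mathsf M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bp}{\mathbf p}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Stable ACM bundles on prime Fano threefolds]{Stable ACM bundles of arbitrary rank on prime Fano threefolds of genus 6, 8 and 10}
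\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a theorem of Dr\'ezet--Le Potier type for stable ACM bundles of any rank on prime Fano threefolds of genus $g=6,8,10$. For slopes $\mu$ with $(g-1)\mu(1-\mu)>1$, the Chern classes are governed by an infinite sequence of linear inequalities, attached to the iterated syzygies of the Mukai bundle. The classes which satisfy them are realized in generically smooth components of the moduli space. This holds without exception on the first two intervals of slopes, and up to finitely many classes on each of the others.

Arbitrarily close to this range of slopes, we find generically non-reduced components.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $E$ on a smooth polarized threefold $X$ is \emph{arithmetically Cohen--Macaulay (ACM)} if $\HH^1(E(t))$ and $\HH^2(E(t))$ vanish for every $t\in\Z$. On $\p^3$ and on the quadric these bundles are known by the theorems of Horrocks and Kn\"orrer. On the other Fano threefolds the category they form is wild, see \cite{FP}, and the basic problem is to find the Chern classes of the stable ones.

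Let $X$ be a \emph{prime} Fano threefold of genus $g$, so that $\operatorname{Pic}(X)$ is generated by $H=-K_X$ and $H^3=2g-2$. In rank $2$, Madonna \cite{Ma} listed the possible Chern classes. Brambilla and Faenzi \cite{BF} determined which of them occur, when $H$ is very ample and $X$ is \emph{ordinary}, that is, contains a line with normal bundle $\OO\oplus\OO(-1)$. They pointed out that no characterization of the invariants was available in higher rank.

The known results in higher rank concern special ranks or special classes. Arrondo and Madonna \cite{AM} studied ranks $3$ and $4$ on quartics. Ciliberto, Flamini and Knutsen \cite{CFK} constructed stable Ulrich bundles of every even rank, and Comaschi and Faenzi \cite{CF} constructed instanton bundles of higher rank. Stable objects in Kuznetsov components, whose classes span a lattice of rank $2$, are constructed in \cite{PPZ,LLPZ}. On K3 surfaces, the cohomology of a general stable sheaf is studied in \cite{CNY}.

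Here we treat all ranks at once, in genus $6$, $8$ and $10$. As in the theorem of Dr\'ezet and Le Potier on $\p^2$ \cite{DLP}, the answer is expressed through exceptional bundles. Define integers $a_j$ by:
\begin{equation}\label{aj}
a_{-1}=a_0=1,\qquad a_{j+1}=(g-3)\,a_j-a_{j-1}+3-\tfrac g2 .
\end{equation}
We will see that the iterated syzygies of the Mukai bundle are exceptional stable ACM bundles $U_j$, $j\ge0$, of rank $a_{j-1}+a_j$ and with $c_1(U_j)=a_j$.

Stability always means slope stability. After twisting and dualizing, a bundle of rank $r$ and non-integral slope satisfies $0<2c_1\le r$. If it is stable and ACM, its Chern classes are determined by $r$, $c_1$ and the number $h=\hh^0(E)$. Indeed, $c_2=(g-1)c_1^2+2r-h$, and $c_3$ is fixed by $\chi(E)=h$.

\begin{thm*}
Let $X$ be a smooth complex prime Fano threefold of genus $g\in\{6,8,10\}$. Assume that $X$ is general if $g=6$ and ordinary if $g=8$. Let $r,c,h$ be integers with $0<2c\le r$ and $(g-1)\,c\,(r-c)>r^2$. Let $J\ge0$ be the least integer such that $(r-c)/c\le a_{J+1}/a_J$, and set $\delta=(g-1)c^2-r(h-r)$. Consider the conditions:
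\begin{gather}
0\le a_J\,h\le (g\,a_J-a_{J+1})\,c+(a_J-a_{J-1})(r-c),\label{star}\\
\gcd(r,c,h)=1\quad\text{if }\delta=0.\label{prim}
\end{gather}
\begin{enumerate}[i)]
\item\label{nec} A stable ACM bundle of rank $r$, with $c_1=c$ and $h$ independent sections, either is one of the bundles $U_j^*(1)$ or satisfies \eqref{star} and \eqref{prim}.
\item\label{suf} Assume \eqref{star} and \eqref{prim}. If $J\le1$, such a bundle exists, and it can be chosen in a generically smooth component of dimension $\delta+1$ of the moduli space. For each $J\ge2$, the same holds for all but finitely many triples $(r,c,h)$.
\end{enumerate}
\end{thm*}

For $J=0$ the bound reads $h\le(\frac g2+1)c$. In rank $2$ one recovers the list of \cite{BF}. Given \eqref{star}, condition \eqref{prim} matters only for $g=10$. The ranges of slopes are as follows.
\[
\begin{array}{c|l|l|l}
g & a_0,a_1,a_2,\dots & \text{slopes covered} & \text{slopes with } J\le1\\ \hline
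6 & 1,2,5,13,\dots & 0.276\ldots<c/r\le 1/2 & c/r\ge 2/7=0.285\ldots\\
8 & 1,3,13,61,\dots & 0.172\ldots<c/r\le 1/2 & c/r\ge 3/16=0.187\ldots\\
10 & 1,4,25,169,\dots & 0.127\ldots<c/r\le 1/2 & c/r\ge 4/29=0.137\ldots
\end{array}
\]
We do not know whether exceptions really occur for $J\ge2$, and we do not treat the other genera. For smaller slopes we prove existence when $h\le(\frac g2+1)c$, but we obtain no classification.

The bundles are deformations of direct sums of simple objects. Killing sections along curves goes back to \cite{BF}. In higher rank a bundle and its dual must be controlled separately, and we use two degenerations in the same component. The main difficulty is stability near the upper bound. On a K3 section, we prove it at the two ends of a half-line of Bridgeland stability conditions, extend it to the half-line by convexity, and transport it by the syzygy functor. This functor is Kuznetsov's rotation functor. The use of extensions of objects with adjacent slopes is due to Yoshioka \cite{Yo} and to Li, Lin, Pertusi and Zhao \cite[Lemma 2.12]{LLPZ}. We describe stability conditions by the kernel of the central charge, following \cite{LZ,Fe}.

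Section \ref{prel} contains preliminaries. Section \ref{few} deals with $h\le(\frac g2+1)c$. In Section \ref{syz} we study iterated syzygies and prove part \eqref{nec}. The proof of part \eqref{suf} is completed in Section \ref{many}. Section \ref{apps} gives two applications.

\section{Preliminaries}\label{prel}

\subsection{The threefold and its hyperplane section}
Throughout, $X$ is as in the Theorem, and we write:
\[
g=2m,\qquad N=g-1=2m-1,\qquad m\in\{3,4,5\}.
\]
We take the following facts from \cite[Section 2.3, Theorem 3.2, Lemma 3.3]{BF}. The threefold $X$ is ordinary, each line meets finitely many others, and $X$ is covered by conics with trivial normal bundle. The \emph{Mukai bundle} $U$ is the unique stable bundle of rank $2$ with $c_1=1$ and $c_2=m+1$. It is ACM, globally generated and exceptional, and $\hh^0(U)=m+2$. We fix an irreducible one-dimensional family of lines with normal bundle $\OO\oplus\OO(-1)$, and $L$ always denotes a member of it.

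We denote by $S$ a smooth hyperplane section with $\operatorname{Pic}(S)=\Z H$, and by $Y_S$ the derived restriction of an object $Y$. The \emph{class} of $Y$, or of $Y_S$, is the Mukai vector $v=(r,d,s)\in\Z^3$ of $Y_S$. So $d=c_1$ and $r+s=\chi(Y_S)$. We write $\mu(v)=d/r$ and $v^2=2Nd^2-2rs$. A stable sheaf on $S$ has $v^2\ge-2$, and a class with $v^2=-2$ is called \emph{spherical}. Serre duality gives exact sequences:
\begin{equation}\label{res}
\Ext^{3-i}_X(Y',Y)^*\to\Ext^i_X(Y,Y')\to\Ext^i_S(Y_S,Y'_S)\to\Ext^{2-i}_X(Y',Y)^*.
\end{equation}

\subsection{The syzygy functor}
Let $\cA\subset D^b(X)$ be the category of objects $Y$ with $\HH^*(Y(-1))=0$. It contains all stable ACM bundles with $0<\mu<1$. On $X$ and on $S$, define $\tau Y$ by the triangle:
\begin{equation}\label{tau}
(\tau Y)(-1)\to \mathbf R\Gamma(Y)\otimes\OO\to Y .
\end{equation}
On $S$ this is an autoequivalence, being a spherical twist up to shift and tensor product.

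\begin{lem}\label{basic}
The functor $\tau$ is an autoequivalence of $\cA$. For $Y,Y'\in\cA$ we have $(\tau Y)_S\cong\tau(Y_S)$ and
\begin{equation}\label{serre}
\Ext^i(Y,Y')\cong\Ext^{2-i}(\tau Y',Y)^*.
\end{equation}
If $Y\in\cA$ and $Y_S$ is an ACM bundle with $\HH^0(Y_S(-1))=\HH^2(Y_S)=0$, then $Y$ is an ACM bundle.
\end{lem}

\begin{proof}
We have $\cA={}^\perp\OO_X=\OO_X(1)^\perp$, and $\tau$ is the mutation ${}^\perp\OO_X\to\OO_X^\perp$ followed by a twist. It commutes with restriction because $\mathbf R\Gamma(Y)=\mathbf R\Gamma(Y_S)$. By \eqref{tau} we have $\Ext^i(Y,Y')=\Ext^{i+1}(Y,\tau Y'(-1))$, whence \eqref{serre}.

For the last claim, start from $t=-1$ and use the restriction triangles. The cohomology of $Y(t)$ sits in degree $0$ for $t\ge-1$ and in degree $3$ for $t\le-1$. So $Y$ and its derived dual $Y^\vee$ are sheaves, and $Y$ is an ACM bundle.
\end{proof}

\subsection{Numerical formulas}
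It is convenient to replace the bundle $E$ of the Theorem by $E^*(1)$. From now on we work with slopes $d/r\ge1/2$, so that $c=r-d$ and $h=r+s-N(2d-r)$. Set:
\[
\bu=(2,1,m),\qquad \bp=(0,0,1),\qquad \be=(1,1,N-1),\qquad \bff=\bu-\bp .
\]
The first three are the classes of $U$, of $\OO_L$ and of $\cI_C(1)$ for a conic $C$. Any class can be written as:
\[
v=\alpha\bff+\beta\be-k\bp,\qquad \alpha=r-d,\quad \beta=2d-r,\quad h=(m+1)\alpha-k .
\]
We regard $\alpha,\beta,k,h$ as linear forms. By Riemann--Roch, the Euler form of $\cA$ is:
\begin{equation}\label{chi}
\begin{aligned}
\chi(v,v')&=-Ndd'+(r-d)s'+(s-r)d'+dr'\\
&=-\alpha\alpha'-\beta\beta'+(m-3)\alpha\beta'-kd'-k'\alpha .
\end{aligned}
\end{equation}
In particular $\chi(v,v)=-v^2/2=-\delta$, $\chi(v,\bu)=-k$ and $\chi(\bu,v)=(m-2)\beta-k$.

On classes, $\tau(r,d,s)=(s,\,s-d,\,r-2Nd+Ns)$. The form $\kappa=r+s-Nd$ is $\tau$-invariant. Writing $d_j=d(\tau^jv)$, we get:
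\begin{equation}\label{rec}
\tau^jv=(d_{j-1}+d_j,\ d_j,\ d_j+d_{j+1}),\qquad d_{j+1}=(N-2)d_j-d_{j-1}+\kappa(v).
\end{equation}
For $v=\bu$ this is \eqref{aj}, with $a_{-1-j}=a_j\ge1$. We put $\bu_j=\tau^j\bu$. Let $\xi$ be the larger root of $Nx(1-x)=1$. The equality $\bu_j^2=-2$ reads $a_{j-1}a_{j+1}-a_j^2=1+(m-3)a_j$, so $\mu(\bu_j)$ increases strictly, and its limit is $\xi$. Similarly, \eqref{rec} shows that $\tau^j\bff$ has $r,d>0$ for $j\ge0$, and that for $j\ge1$:
\begin{equation}\label{slopes}
\mu(\tau^j\bp)>\xi,\qquad 0\le\mu(\tau^{-j}\bp)<1-\xi,\qquad \xi<\mu(\tau^j\be)\le1-\tfrac1{N-1},
\end{equation}
all these classes having positive rank.

The assumption of the Theorem is $1/2\le\mu(v)<\xi$. The integer $J$ is defined by $\mu(\bu_J)<\mu(v)\le\mu(\bu_{J+1})$, with $J=0$ if $\mu(v)=1/2$. Formula \eqref{chi} gives:
\[
\chi(v,\bu_J)=a_Jh-(ga_J-a_{J+1})(r-d)-(a_J-a_{J-1})d .
\]
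So \eqref{star} means that $h\ge0$ and $\chi(v,\bu_J)\le0$. Condition \eqref{prim} says that $v$ is primitive if $v^2=0$.

\subsection{Two sources of stable sheaves}
We call $(v_1,v_2)$ \emph{adjacent} if the number $r_1d_2-r_2d_1=\alpha_1\beta_2-\alpha_2\beta_1$ equals $1$.

\begin{lem}\label{adj}
Let $(v_1,v_2)$ be adjacent.
\begin{enumerate}[i)]
\item Let $G_1,G_2$ be stable sheaves of classes $v_1,v_2$ on $X$ or on $S$, with $G_1$ locally free. Then any non-split extension $0\to G_1\to G\to G_2\to0$ is stable.
\item If $\alpha_i,\beta_i,k_i\ge0$ and $\beta_1+\alpha_2>0$, then $\chi(v_2,v_1)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\epsilon(G')=r(G)d(G')-d(G)r(G')$, so that $\epsilon(G_1)=-1$ and $\epsilon(G_2)=1$. A non-zero subsheaf of $G_1$ has $\epsilon\le-1$. A subsheaf of $G_2$ has $\epsilon\le1$, with equality only if it agrees with $G_2$ in codimension $1$. So a subsheaf of $G$ with $\epsilon>0$ splits the extension in codimension $1$, hence everywhere since $G_1$ is locally free. Thus $G$ is semistable, and it is stable because its rank and degree are coprime.

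In the second claim we have $(\alpha_1-\beta_1)(\alpha_2-\beta_2)\ge0$, as otherwise $\alpha_1\beta_2-\alpha_2\beta_1\ge1+\beta_1+\alpha_2$. Since $m\le5$, formula \eqref{chi} gives $\chi(v_2,v_1)\le-(\alpha_1-\beta_1)(\alpha_2-\beta_2)-1$.
\end{proof}

Consider a collection of sheaves whose pairs $(\alpha,\beta)$ take at most two adjacent values and add up to a primitive vector. If it has more than one member, the Farey decomposition splits it into two subcollections with adjacent sums. We \emph{assemble} the collection by assembling the two parts recursively and taking a non-split extension, as in Lemma \ref{adj}.

We call an object $Y$ \emph{unobstructed} if $\Ext^2(Y,Y)=0$.

\begin{lem}\label{glue}
Let $E_1,\dots,E_n$ be pairwise non-isomorphic stable bundles on $X$ of the same slope, with unobstructed direct sum. Assume that $\Ext^1(E_1,E_i)$ and $\Ext^1(E_i,E_1)$ are non-zero for all $i>1$. Then a general deformation of $\bigoplus E_i$ is stable.
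\end{lem}

\begin{proof}
Take a one-parameter deformation whose Kodaira--Spencer class has a non-zero component in each of these groups. Suppose that its general member is not stable. After a base change $t=z^l$ there is a flat quotient of smaller rank and the same slope. On an open set $X^\circ$ with complement of codimension $\ge2$, its special fibre is $\bigoplus_{j\notin I}E_j$ for some proper non-empty set $I$. Since $\Hom(E_i,E_j)=0$ for $i\neq j$, the quotient is constant on $X^\circ$ modulo $z^l$. As it extends to the next order, the Kodaira--Spencer class vanishes in $\HH^1(X^\circ,E_i^*\otimes E_j)$ for $i\in I$ and $j\notin I$. This is absurd, because $\HH^1(X,E_i^*\otimes E_j)$ injects into this group.
\end{proof}

\subsection{Rational curves}
Call a connected nodal curve $Z\subset X$ of arithmetic genus $0$ \emph{good} if $\HH^1(N_Z)=0$ and $\HH^0(U^*|_Z)=0$.

\begin{lem}\label{curves}
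For $0\le n\le m-2$ there is an irreducible open subset $\cR_n$ of the Hilbert scheme, consisting of good smooth free rational curves of degree $n+2$. For $n\ge1$, its closure contains a good curve $Z\cup L$ for each general $Z\in\cR_{n-1}$.
\end{lem}

\begin{proof}
For $m=3$, a general conic $C$ corresponds to a ruling of a smooth quadric surface in $\p^4$, see \cite[Sections 3.1 and 5.1]{DIM}. So it is good, and $\HH^0(U)\to\HH^0(U|_C)$ is onto. For $m\ge4$, suppose that a free conic $C$ is not good. Then $\Ext^1(\cI_C(1),U)\ne0$, while $\Ext^2(U,\cI_C(1))=\HH^1(U|_C)=0$. By \eqref{res} and Lemma \ref{adj}, there is a stable sheaf of class $\bu+\be$ on $S$. But $(\bu+\be)^2=4-2m<-2$.

A general $Z\in\cR_{n-1}$ meets the surface swept out by our lines, and avoids any given curve. So it meets some $L$. Suppose that $Z\cap L$ has length $\ge2$. Then $W=(Z\cup L)\cap S$ has length $n+2$ and lies in a $\p^n$, so $\HH^1(\cI_W(1))\ne0$. By Lemma \ref{adj} we obtain a stable extension of $\cI_W(1)$ by $\OO_S$. Its class has square $4(n+2-m)-6<-2$, which is impossible.

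Hence $Z'=Z\cup L$ is nodal of genus $0$. Restricting to the two components gives $\HH^1(T_X|_{Z'})=0$ and $\HH^0(U^*|_{Z'})=0$. So $Z'$ is good and smoothable. The curves $Z'$ cover $X$, so a general smoothing is free.
\end{proof}

\subsection{Elementary objects}
Let $Q_L=\OO_L$. For $C\in\cR_0$, let $Q_C$ be the line bundle of degree $1$ on $C$. The \emph{elementary objects} are:
\[
U,\qquad \cI_Z(1)\ \ (Z\text{ good}),\qquad Q_L[-1],\qquad Q_C[-1].
\]
They lie in $\cA$, and their classes are $\bu$, $\be-(\deg Z-2)\bp$, $-\bp$ and $-2\bp$. An \emph{elementary sum} is a direct sum of such objects, with pairwise disjoint curves, which contains $U$ if it contains some $Q_C[-1]$. We deform objects in the stack of complexes without negative self-extensions \cite{Li}.

\begin{lem}\label{comp}
The group $\Ext^2$ vanishes between any two summands of an elementary sum $Y$, except for $\Ext^2(Q_C,Q_C)=\C$. The object $Y$ lies on a unique irreducible component $\Mo(Y)$ of the stack, and a general point of $\Mo(Y)$ is unobstructed.
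\end{lem}

\begin{proof}
We have $\Ext^2(U,\cI_Z(1))=\HH^1(U|_Z)$ and $\Ext^2(\cI_Z(1),U)=\HH^0(U^*|_Z)^*$. For disjoint curves, $\Ext^2(\cI_Z,\cI_{Z'})=\HH^0(\OO_Z(-1))^*$. Riemann--Roch gives $\ext^2(\cI_Z,\cI_Z)=\hh^1(N_Z)$. If $G$ is $U$ or $\cI_Z(1)$, and $Q$ is $Q_L$ or $Q_C$, then:
\[
\Ext^2(G,Q[-1])=\HH^1(G^*\otimes Q),\qquad \Ext^2(Q[-1],G)=\Hom(G,Q(-1))^* .
\]
All these groups vanish. Finally $\Ext^2(Q,Q)$ is the space of sections of the determinant of the normal bundle. There are no extensions in degrees other than $0,1,2$.

So the Kuranishi space of $Y$ is defined by one equation for each summand $Q_C[-1]$. The quadratic parts of these equations involve disjoint sets of variables. Each has rank $\ge4$, since it contains the perfect pairing between $\Hom(U,Q_C)=\C^2$ and $\Ext^2(Q_C,U)=\HH^0(U\otimes Q_C^{-1})$. These quadrics therefore define an integral complete intersection, which is the tangent cone. Hence the Kuranishi space is integral of the expected dimension, and the claims follow.
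\end{proof}

Iterated extensions of the summands of $Y$ lie on $\Mo(Y)$, because they specialize to $Y$. Our curves can be moved off each other, so $\Ext^2(E,E')=0$ for a general pair $(E,E')$ in $\Mo(Y)\times\Mo(Y')$. This includes the case $\Mo(Y)=\Mo(Y')$.

\section{Bundles with few sections}\label{few}

In this section we prove the following result. It contains the case $J=0$ of part \eqref{suf}, and it holds for all slopes in $[1/2,1)$.

\begin{thm}\label{thmfew}
Let $v=\alpha\bff+\beta\be-k\bp$ with $\alpha\ge1$, $\beta\ge0$ and $0\le k\le(m+1)\alpha$. If $v^2=0$, assume that $v$ is primitive. Then there is an unobstructed stable ACM bundle of class $v$.
\end{thm}

Let $Q$ be a direct sum of sheaves $Q_L$ and $Q_C$ with disjoint supports. We call a map $G\to Q$ \emph{full} if it is onto on global sections. The module $\HH^0_*(Q)$ is generated in degree $0$. So, if $\HH^1_*(G)=0$, the kernel of a full map has $\HH^1_*=0$ as well. Note also that $Q[-1]$ is fixed by the duality $Y\mapsto Y^\vee(1)$.

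\begin{lem}\label{two}
Suppose that an irreducible family contains objects $Y_1,Y_2$ such that $Y_1$ is a sheaf, $Y_2^\vee(1)$ is a stable sheaf, and both sheaves have $\HH^1_*=0$. Then its very general member $E$ is a stable ACM bundle.
\end{lem}

\begin{proof}
By semicontinuity, $E$ and $E^\vee$ are sheaves with $\HH^1_*=0$, and $E^\vee$ is stable. So $E$ is locally free, and Serre duality concludes.
\end{proof}

\begin{lem}\label{conic}
Let $G$ be a stable bundle of slope $<1$ whose restriction to a general conic is a sum of line bundles of degree $0$ or $1$. Let $V\subset\HH^0(G)$ have dimension $\ge2$. Then, for general $C$, some map $G\to Q_C$ sends $V$ onto $\HH^0(Q_C)$.
\end{lem}

\begin{proof}
Take independent $s_1,s_2\in V$. By stability they vanish in codimension $\ge2$, so they are independent at a general point. We may assume that $s_1$ vanishes nowhere on $C$, and that $s_1,s_2$ are independent at a point $x\in C$. The bundle $G^*\otimes Q_C$ is globally generated. Hence the sections $\varphi(s_1)$, for $\varphi\colon G\to Q_C$, have no base point and fill up $\HH^0(Q_C)$. A general $\varphi$ with $\varphi(s_1)(x)=0$ thus has $\varphi(s_1)\ne0$ and $\varphi(s_2)(x)\ne0$.
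\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfew} for $\alpha=1$]
Let first $\beta=0$. Take $Q$ with $\hh^0(Q)=k+1\le m+2$, supported on general conics and on at most one line. Treating the line first and then applying Lemma \ref{conic}, we find a full map $U\to Q$. Since $U^*(1)\cong U$, Lemma \ref{two} applies to $\Mo(U\oplus Q[-1])$.

Next we construct stable ACM bundles $P_\beta$ of class $\bff+\beta\be$, for $\beta\ge1$. Set $P_0=U$. Let $Z$ be a general twisted cubic if $\beta=1$, and a general conic if $\beta>1$. An extension
\[
0\to P_{\beta-1}\to P_\beta\to\cI_Z(1)\to0
\]
corresponds to a map $\varphi\colon P_{\beta-1}^*(1)\to\det N_Z\cong\OO_{\p^1}(\deg Z-2)$. Suppose that $\varphi$ is onto on global sections. Then $P_\beta$ is locally free, and we have:
\[
0\to\OO_X\xrightarrow{\ s_\beta\ }P_\beta^*(1)\to\ker\varphi\to0 .
\]
Since $Z$ is projectively normal, the two sequences show that $P_\beta$ is ACM. It is stable by Lemma \ref{adj}. On a general line or conic the first sequence splits, so $s_\beta$ generates a trivial direct summand there. This provides the map $\varphi$ for the next step. For $\beta=1$, use the projection of $U|_Z\cong\OO_{\p^1}(1)\oplus\OO_{\p^1}(2)$ onto its first summand.

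Now take $Q$ as above, with $\hh^0(Q)=k$. We have $\hh^0(P_\beta^*(1))=m+1\ge k$. Using $s_\beta$ for the line and Lemma \ref{conic} for the conics, we find a full map $P_\beta^*(1)\to Q$. There is also a full map $U\to Q$. Let $I$ be the sum of the $\beta$ sheaves $\cI_Z(1)$ used to build $P_\beta$. The component $\Mo(U\oplus I\oplus Q[-1])$ contains:
\[
Y_1=\ker(U\to Q)\oplus I,\qquad Y_2=\ker(P_\beta^*(1)\to Q)^\vee(1),
\]
so Lemma \ref{two} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfew} in general]
Suppose that $\gcd(\alpha,\beta)=1$. Write $v$ as a sum of $\alpha$ classes $\bff+\beta_i\be-k_i\bp$, where $0\le k_i\le m+1$ and the $\beta_i$ differ by at most $1$. Choose general bundles of these classes as above, and assemble them. By Lemma \ref{adj} this is possible, and the result is a stable ACM bundle. It is unobstructed and lies on the component of an elementary sum.

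If $\gcd(\alpha,\beta)=n>1$, write $v=v_1+\dots+v_n$, where the $v_i$ are of the previous kind, with the same rank and degree and with $k(v_1)$ maximal. By \eqref{chi} and our assumption on $v^2$, both $\chi(v_1,v_i)$ and $\chi(v_i,v_1)$ are negative. Also $\chi(v_i,v_i)\le0$, so general bundles of classes $v_i$ are pairwise non-isomorphic. Lemma \ref{glue} and semicontinuity finish the proof.
\end{proof}

We will write $F$ for a very general member of $\Mo(U\oplus\OO_L[-1])$. It is a stable ACM bundle of class $\bff$. The restrictions $U_S$ and $F_S$ are stable, since $U_S(-1)$ and $F_S(-1)$ have no sections.

\section{Iterated syzygies}\label{syz}

\subsection{Stability conditions on $S$}
Let $q\in\mathbb R^3$ be a positive multiple of $(1,x,y)$, with $q^2<0$. Let $\cB_x$ be the tilt of $\operatorname{Coh}(S)$ at the slope $x$, and set:
\[
Z_q(r,d,s)=(yr-s)+i(d-xr).
\]
Call $q$ \emph{admissible} if no spherical class has the form $aq+b\bp$ with $a>0$, $b\ge0$. We use the following results of Bridgeland \cite[Sections 6, 10, 11]{Br}.

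For admissible $q$, the pair $\sigma_q=(Z_q,\cB_x)$ is a stability condition, and it depends continuously on $q$. Consider the stability conditions in a full component of $\operatorname{Stab}(S)$ whose central charge has kernel $\mathbb Rq$. Up to the action of $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$, $\sigma_q$ is the only one for which all skyscraper sheaves are stable of the same phase. The $\sigma_q$-stable objects have $v^2\ge-2$. Those of phase $1$ are the skyscrapers and the objects $G[1]$, with $G$ a stable bundle of slope $x$, see also \cite{Hu}. Semistability is open in families for rational $q$, by \cite{To}.

Let $\cB=\cB_{1/2}$ and $\theta=s-md$. The form $\beta$ is non-negative on $\cB$. A stable bundle $G$ of class $(2n,n,s)$ has $2ns\le Nn^2+1$. So $\theta(G[1])\ge0$, with equality only for $G=U_S$. This proves that $\bu+t\bp$ is admissible for $t>0$, and that:
\begin{equation}\label{zero}
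\text{if $T\in\cB$ has $\beta(T)=0$, then $\theta(T)\ge0$, with equality only for $T=U_S[1]^{\oplus n}$.}
\end{equation}
Stability for $\sigma_{\bu+t\bp}$ is stability in $\cB$ for the slope $(\theta-tr/2)/\beta$. An object with $\beta=1$ is therefore stable as soon as it has no non-zero subobject with $\beta=0$. This applies to torsion-free sheaves in $\cB$ with $\beta=1$.

Let $\lambda=r+s-(m+2)d=\kappa+(m-3)d$, and define:
\[
\Omega=\{q\in\mathbb R^3 \mid q^2<0,\ \ d(\tau^jq)>0 \text{ and } \lambda(\tau^jq)>0\text{ for all }j\in\Z\}.
\]
This is a $\tau$-invariant convex cone. For all $j\in\Z$, the class $\bu_j$ has $d>0$, $\lambda\ge0$, and the class $\tau^j\bp$ has $d\ge0$, $\lambda>0$. So $\Omega$ contains $q_0+t\,\tau^j\bp$ whenever $t>0$ and $q_0$ lies on the segment $[\bu_{-1},\bu]$.

\begin{lem}\label{transport}
Every $q\in\Omega$ is admissible, and $\tau\sigma_q$ has the same stable objects as $\sigma_{\tau q}$. Let $Y$ be $\sigma_q$-stable of class $v$. If $q$ lies in the span of $v$ and $\tau^{-j}\bp$, and $r(\tau^jv)>0$, then $\tau^jY$ is a shift of a stable bundle.
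\end{lem}

\begin{proof}
For a spherical class with $d>0$ we have $rs=Nd^2+1$, hence:
\begin{equation}\label{hole}
2d\,\lambda=1-d^2-(r-2d)(s-2d).
\end{equation}
If $q\in\Omega$ is not admissible, then $\Omega$ contains a spherical class $aq+b\bp$. In its $\tau$-orbit, choose a class with $d$ minimal. By \eqref{rec} it has $r,s\ge2d$, so \eqref{hole} gives $\lambda\le0$, a contradiction.

For $x\in S$, the sheaf $\tau\OO_x=\cI_x(1)$ has $\beta=1$. So it is $\sigma_q$-stable for $q=\bu+\bp$. At this point $\tau^{-1}\sigma_q$ and $\sigma_{\tau^{-1}q}$ therefore agree up to $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$. The same holds on all of $\Omega$, since a path of central charges has at most one lift with given origin. Finally, under the last assumption $\tau^jv$ and $\tau^jq$ have the same slope. So $\tau^jY$ is $\sigma_{\tau^jq}$-stable of integral phase.
\end{proof}

\subsection{Linear sheaves}

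\begin{dfn}
An object $Y\in D^b(S)$ is \emph{linear} if $\HH^i((\tau^jY)(t))=0$ for all $i\ge1$ and all $j,t\ge0$.
\end{dfn}

Extensions of linear objects, and cones of maps between them, are linear. In an irreducible family with one linear member, the very general member is linear.

\begin{lem}\label{lin}
Let $Y$ be a torsion-free sheaf on $S$.
\begin{enumerate}[i)]
\item If $Y$ is linear and $\HH^0(Y(-1))=0$, then $\tau^jY$ is an ACM bundle with $\HH^0(\tau^jY(-1))=0$ for all $j\ge1$.
\item If each $\tau^jY$, $j\ge0$, is a shift of a stable sheaf and has $r,d>0$, then these objects are sheaves and $Y$ is linear.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, $\tau Y$ has no cohomology sheaves in negative degree by \eqref{tau}, and none in positive degree by linearity. So $\tau Y(-1)$ is the kernel of a surjection $\HH^0(Y)\otimes\OO_S\to Y$. It is locally free without sections, and $\HH^1(\tau Y(t))=0$ for $t\le-1$. Linearity gives the vanishing for $t\ge0$, and we iterate.

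In the second case, suppose that $G=\tau^jY$ is a sheaf. Then $\HH^2(G(t))=0$ for $t\ge0$, so $\tau G$ sits in degrees $0$ and $1$. Having positive rank, it is a sheaf. This forces $\HH^1(G)=0$. For $t\ge1$, the group $\HH^1(G(t))$ injects into $\HH^2(\tau G(t-1))=0$.
\end{proof}

\begin{lem}\label{three}
The sheaves $U_S$, $F_S$ and $\cI_W(1)$, for $W\subset S$ of length $2$, are linear. Their images under $\tau^j$, $j\ge1$, are stable bundles.
\end{lem}

\begin{proof}
Fix $j\ge1$ and put $c_j=\tau^{-j}\bp$. By Lemmas \ref{transport} and \ref{lin}, it suffices to find $q\in\Omega$, in the span of $c_j$ and of the class of the sheaf, at which the sheaf is stable.

For $\cI_W(1)$, a positive combination of $\be$ and $c_j$ has the form $\bu+t\bp$, by \eqref{slopes}. Since $\kappa(\be)=0$, $\kappa(c_j)=1$ and $\kappa(\bu)\le0$, we get $t>0$. The sheaf is stable there because $\beta(\be)=1$.

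Let now $G=U_S$, or $G=F_S$ with $m\ge4$, and let $v$ be its class. View rays as points of the plane $r=1$. In the first case set $\Omega_G=\Omega$. In the second, let $\Omega_G$ consist of the $q\in\Omega$ such that the segment $[\bff,q]$ meets $(\bu_{-1},\bu]$. The set $\Omega_G$ is convex, and it contains the half-line $\bu+t\bp$, along which $G$ is stable. We claim that $G$ is stable on all of $\Omega_G$.

Otherwise $G$ is strictly semistable at some $q\in\Omega_G$. The classes of its stable factors $G_i$ lie in the plane $\Pi$ spanned by $v$ and $q$. Let $q_0=\bu$ in the first case. In the second case let $q_0$ be the point where $[\bff,q]$ meets the segment; it is an interior point. We have $[q,q_0)\subset\Omega\cap\Pi$, and along this segment the central charges of all classes of $\Pi$ are aligned. The $G_i$ remain stable there, with equal phases. Indeed, at a first point where one of them became strictly semistable, its own factors would have classes in $\Pi$, so it would be strictly semistable at nearby points too. In the limit we obtain a non-zero linear form on $\Pi$ which vanishes at $q_0$ and is non-negative on all the $G_i$.

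If $G=U_S$, this form vanishes on $v$. So the classes of the $G_i$ are positive multiples of $\bu$, which is absurd. If $G=F_S$, the form is $-\lambda$, and $-\lambda(\bff)=1$. So the class of some $G_i$ is proportional to $q_0$. It has negative square, hence it is spherical. Up to sign it has $d>0$, $r,s>2d$ and $\lambda=0$, contradicting \eqref{hole}. This proves the claim.

For $U_S$ we can now take $q=\bu+c_j$. For $F_S$, consider the form:
\[
\phi=(m-3)r+(m-2)s-(m^2-m-4)d .
\]
It vanishes on $\bff$ and on $\bu_{-1}=(m,1,2)$, and it is positive on $\bu$. The class $c_j$ is proportional to $(1,x,Nx^2)$ with $0\le x<1-\xi$. There $\phi$ equals $1-8x+14x^2$ for $m=4$ and $2-16x+27x^2$ for $m=5$, and both are positive. Also $\beta(c_j)<0$ and $\lambda(c_j)>0>\lambda(\bff)$. So $[\bff,c_j]$ meets $(\bu_{-1},\bu)$ at a point $q_0$, and we take $q=q_0+c_j$.

It remains to treat $F_S$ for $m=3$, where $X\subset G(2,5)\cap\p^7$. The sections of $K=\ker(U\to\OO_L)$ correspond to the vertex $y\in\p^4$ of the pencil $L$. They fail to generate $U$ exactly along the scheme $X\cap\p^3_y$, where $\p^3_y$ parametrizes the lines through $y$, and there they have rank $1$. This scheme is $L$, unless $L$ is a component of a $\sigma$-conic, see \cite[Sections 3.3 and 5.1]{DIM}. For general $X$ this excludes finitely many lines. So $K$ is globally generated. As $\HH^1(K)=0$, the same holds for $F$. Dualizing $0\to\tau F(-1)\to\OO_X^4\to F\to0$ gives $\tau^2F\cong F$. The rank $2$ bundle $\tau F_S$ is stable since $\HH^0(\tau F_S(-1))=0$, and Lemma \ref{lin} applies.
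\end{proof}

\subsection{The exceptional bundles and the upper bound}
By Lemmas \ref{basic}, \ref{lin} and \ref{three}, the objects $U_j=\tau^jU$, $j\ge0$, are exceptional stable ACM bundles on $X$.

\begin{proof}[Proof of part \eqref{nec} of the Theorem]
Let $E$ be a stable ACM bundle of class $v$, with $\mu(\bu_J)\le\mu(v)\le\mu(\bu_{J+1})$, different from $U_J$ and $U_{J+1}$. By stability and \eqref{serre}:
\[
\Hom(E,U_J)=0,\quad \Ext^2(E,U_J)=\Hom(U_{J+1},E)^*=0,\quad \Ext^3(E,U_J)=0 .
\]
So $\chi(v,\bu_J)\le0$, which proves \eqref{star}.

We can thus write $v=v_0-b\bp$, with $b\ge0$ and $v_0$ in the real span of $\tau^J\be$ and $\tau^J\bff$. By \eqref{chi} we have $v_0^2\ge0$, with strict inequality if $m<5$. Moreover $v^2=v_0^2+2br$. So $v^2=0$ implies $g=10$ and $\Ext^*(E,U_J)=0$. Then $\tau^{-J}E$ lies in ${}^\perp\langle\OO_X,U\rangle$, which is the derived category of a curve of genus $2$ by \cite[Section 6.4]{Ku}. There, a simple object with $\chi(E,E)=0$ is a shifted skyscraper. It has Euler pairing $\pm1$ with the structure sheaf of the curve, so $v$ is primitive.
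\end{proof}

\subsection{Ideal sheaves of rational curves}
Let $Z\in\cR_n$. Then $\Ext^*(\cI_Z(1),U)$ is $\C^n$, in degree $1$. A subspace of dimension $i$ defines an extension:
\begin{equation}\label{B}
0\to U^{\oplus i}\to B\to\cI_Z(1)\to0
\end{equation}
of class $i\bff+\be-(n-i)\bp$. For $i=n$ we denote it by $A_Z$, and $\Ext^*(A_Z,U)=0$.

By \eqref{res} we have $\Hom(B_S,U_S)=0$. So $B_S$ has no stable quotient of slope $\le1/2$, and it lies in $\cB$. Since $\beta(B)=1$, the sheaf $B_S$ is stable.

\begin{lem}\label{h1}
For general $Z\in\cR_n$ we have $\Ext^{>0}(U,\cI_Z(1))=\Ext^{>0}(U,A_Z)=0$.
\end{lem}

\begin{proof}
Only $\Ext^1$ is in question, and it is the same for both sheaves. The case $m=3$, $n=0$ was seen in Lemma \ref{curves}.

Let $n=m-2$. Then $\chi(U,\cI_Z(1))=0$, so we must show that no non-zero section of $U$ vanishes on $Z$. The zero locus of such a section has degree $m+1$, hence contains a line. Vanishing on a given line imposes three conditions on $\HH^0(U)$. So these sections depend on at most $m-1$ parameters up to scalars, whereas $Z$ depends on $m$.

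Let $m\ge4$ and $n\le m-3$. The class $v$ of $A_Z$ has $v^2\le2$ and $\chi(\bu,v)=m-2$. If $\Ext^1(U,A_Z)\ne0$, there is a subspace $V\subset\Hom(U_S,(A_Z)_S)$ of dimension $m-1$. The cone of $V\otimes U_S\to(A_Z)_S$ lies in $\cB$, has $\beta=1$ and receives no map from $U_S[1]$. A subobject with $\beta=0$ embeds in $V\otimes U_S[1]$, so it is zero by \eqref{zero}. Thus the cone is stable. But its class has square $v^2-2(m-1)<-2$.
\end{proof}

\begin{lem}\label{IZ}
For very general $Z\in\cR_n$, the sheaf $\cI_Z(1)_S$ is linear.
\end{lem}

\begin{proof}
For $n=0$ this is Lemma \ref{three}. For $n\ge1$, take $Z_0\in\cR_{n-1}$ very general and $Z_0\cup L$ as in Lemma \ref{curves}. Then $Y_0=U\oplus\cI_{Z_0\cup L}(1)$ is an extension of $\cI_{Z_0}(1)$ by $F_0=U\oplus\OO_L[-1]$.

Let $(F_b)_{b\in T}$ be a versal deformation of $F_0$, and let $T'$ be a small neighbourhood of $Z_0$ in $\cR_{n-1}$. Let $P$ be the space of triples $(b,Z,\eta)$ with $\eta\in\Ext^1(\cI_Z(1),F_b)$. Only $\Ext^1$ and $\Ext^2$ can be non-zero here. So each component of $P$ has dimension at least $\dim T+\dim T'-\chi$, where $\chi=\chi(\cI_Z(1),F_b)$.

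The group $\Ext^2(\cI_Z(1),F_0)=\Ext^1(\cI_Z(1),\OO_L)$ is zero if $Z$ misses $L$. It is one-dimensional on the proper closed subset of $T'$ where $Z$ meets $L$. So the fibre of $P$ over $F_0$ has dimension at most $\dim T'-\chi$. Hence a component of $P$ through the extension $Y_0$ dominates $T$. At its very general point, $F_b$ and $\cI_Z(1)$ both have linear restriction to $S$. Thus the very general member of $\Mo(Y_0)$ has linear restriction.

Now $\Mo(Y_0)$ contains $U\oplus\cI_Z(1)$ for general $Z\in\cR_n$. By Lemma \ref{h1}, the inclusion of $U$ extends to all nearby objects. Its cone is a deformation of $\cI_Z(1)$, hence the twisted ideal of a curve of $\cR_n$. For a very general nearby object, this cone has linear restriction.
\end{proof}

\section{Bundles with many sections}\label{many}

The bundles close to the upper bound will be syzygies of the sheaves given by the next result.

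\begin{prop}\label{key}
Let $v=\alpha\bff+\beta\be-k\bp$ be primitive, with $\beta\ge1$, $\alpha,k\ge0$ and $\alpha+k\le(m-2)\beta$. Then there are a section $S$ and an elementary sum $Y$ of class $v$, made of copies of $U$ and of sheaves $\cI_Z(1)$ with $Z\in\bigcup_n\cR_n$, with the following property. For very general $E\in\Mo(Y)$, the restriction $E_S$ is a linear torsion-free sheaf with $\HH^0(E_S(-1))=0$, and it is $\sigma_{\bu+t\bp}$-stable for all $t>0$.
\end{prop}

\subsection{Stability along a half-line}
We prove Proposition \ref{key}. For $G\in\cB$ and subobjects $G'\subset G$, consider the inequalities:
\begin{align}
\beta(G)\,r(G')&\ge r(G)\,\beta(G'),\label{infty}\\
\beta(G)\,\theta(G')&\le\theta(G)\,\beta(G').\label{origin}
\end{align}
They express semistability at the two ends of the half-line $\bu+t\bp$. Together they imply $\sigma_{\bu+t\bp}$-semistability for all $t>0$. The first one holds when $G$ is a slope-semistable sheaf of slope $>1/2$.

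For $1\le l\le\beta$, set:
\[
i_l=\left\lfloor\frac{\alpha+l-1}{\beta}\right\rfloor,\qquad n_l=\left\lfloor\frac{\alpha+k+l-1}{\beta}\right\rfloor .
\]
Then $0\le i_l\le n_l\le m-2$, $\sum i_l=\alpha$ and $\sum n_l=\alpha+k$. Choose general curves $Z_l\in\cR_{n_l}$. Let $A_l=A_{Z_l}$, and let $B_l$ be an extension \eqref{B} with $Z=Z_l$ and $i=i_l$. We take $Y=U^{\oplus\alpha}\oplus\bigoplus\cI_{Z_l}(1)$. Then $\bigoplus B_l$ lies on $\Mo(Y)$, and $\bigoplus A_l$ lies on $\Mo(Y\oplus U^{\oplus k})$.

\begin{step}
Both components contain a sheaf whose restriction to $S$ is slope-semistable.
\end{step}

Divide the $B_l$ into $\gcd(\alpha,\beta)$ groups with the same rank and degree, and assemble each group on $X$. The required extensions $0\to G_1\to G\to G_2\to0$ exist by Lemma \ref{adj}. They remain non-split on $S$, by \eqref{res} and Lemma \ref{comp}.

A sheaf of rank $1$ has slope $1$, so it never occurs as $G_1$. Moreover, if $G_1\in\cA$ is locally free along $Z$, then $\Ext^1(\cI_Z(1),G_1)=\HH^0(G_1\otimes\omega_Z)$. So a non-split extension of $\cI_Z(1)$ by $G_1$ is locally free at the generic point of $Z$. By induction, all sheaves of rank $>1$ in the construction are locally free outside a finite set.

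Do the same with the $A_l$, in $\gcd(\alpha+k,\beta)$ groups. Choose $S$ avoiding all these finite sets. By Lemma \ref{adj}, each assembled sheaf has stable restriction to $S$. The direct sum over the groups is the sheaf we need.

\begin{step}
For very general $A\in\Mo(Y\oplus U^{\oplus k})$, the sheaf $A_S$ satisfies \eqref{origin}.
\end{step}

We first prove \eqref{origin} for the restrictions of the sheaves assembled from the $A_l$. For $(A_l)_S$ it follows from \eqref{zero}, since $\beta(A_l)=1$. Consider one of the extensions $0\to G_1\to G\to G_2\to0$ on $S$. On these classes $\theta=(m-2)\beta-\alpha$. So the form
\[
\epsilon(G')=\beta(G)\theta(G')-\theta(G)\beta(G')
\]
takes the values $-1$ on $G_1$ and $1$ on $G_2$. By induction, a non-zero subobject of $G_1$ has $\epsilon\le-1$. A subobject of $G_2$ has $\epsilon\le1$, with equality only if the quotient has $\beta=\theta=0$. By \eqref{zero}, this quotient is then a sum of copies of $U_S[1]$. It must vanish, because $\Ext^1(G_2,U_S)=0$ by \eqref{res} and Lemma \ref{h1}. Hence a subobject of $G$ with $\epsilon>0$ would split the extension, and \eqref{origin} holds for $G$.

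Together with Step 1, this gives a member of $\Mo(Y\oplus U^{\oplus k})$ whose restriction is $\sigma_{\bu+t\bp}$-semistable for all $t>0$. By openness, the very general $A_S$ is semistable for all rational $t>0$. Letting $t$ tend to $0$, we obtain \eqref{origin}.

\begin{step}
For very general $E\in\Mo(Y)$, the sheaf $E_S$ has the required properties.
\end{step}

For $E$ near $\bigoplus B_l$, the space $\Ext^*(E,U)$ is $\C^k$ in degree $1$. Consider the universal extension:
\[
0\to U^{\oplus k}\to A\to E\to0 .
\]
For $E=\bigoplus B_l$ we get $A=\bigoplus A_l$. By Lemma \ref{h1}, the map $U^{\oplus k}\to\bigoplus A_l$ extends to every small deformation of its target. So the assignment $E\mapsto A$ is dominant, and $A$ is very general when $E$ is.

In $\cB$ we have an exact sequence $0\to A_S\to E_S\to U_S[1]^{\oplus k}\to0$. By \eqref{zero}, a subobject $G'\subset E_S$ has the same $\beta$ and $\theta$ as $G'\cap A_S$. So $E_S$ satisfies \eqref{origin} by Step 2. It satisfies \eqref{infty} by Step 1. If both are equalities, the class of $G'$ is proportional to $v$. Since $v$ is primitive, $E_S$ is $\sigma_{\bu+t\bp}$-stable for all $t>0$.

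The other properties hold for $Y_S$ when the curves are very general, by Lemmas \ref{three} and \ref{IZ}. They pass to $E_S$ by semicontinuity. This proves Proposition \ref{key}.

\subsection{Syzygies and modifications along lines}

\begin{prop}\label{top}
Let $J\ge1$, and let $w=(r,d,s)$ be primitive, with $r>0$ and $\mu(\bu_J)<\mu(w)<\xi$. Assume that $\chi(w,\bu_J)\le0$ and $\alpha(\tau^{-J}w)\ge0$. Then $w^2\ge0$, and there is an unobstructed stable ACM bundle of class $w-l\bp$ for each $l$ with $0\le l\le-k(w)$. Between general bundles of these families, $\Ext^2$ vanishes.
\end{prop}

\begin{proof}
Write $\tau^{-J}w=\alpha\bff+\beta\be-k'\bp$, so that $\alpha,k'\ge0$. Consider the form:
\[
\psi(v)=r(\bu_J)\,d(\tau^Jv)-d(\bu_J)\,r(\tau^Jv).
\]
We have $\psi(\bu)=0$. By \eqref{slopes}, $\psi(\bp)>0$, $\psi(\be)>0$ and $\psi(\tau^{-1}\bp)\ge0$. As $\bu=\tau^{-1}\bp+\be-(m-2)\bp$, we get $\psi(\be)\le(m-2)\psi(\bp)$. Now
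\[
0<\psi(\tau^{-J}w)=\beta\,\psi(\be)-(\alpha+k')\,\psi(\bp)
\]
gives $\beta\ge1$ and $\alpha+k'\le(m-2)\beta$. In particular $w^2\ge0$ by \eqref{chi}.

Let $E$ be given by Proposition \ref{key} for the class $\tau^{-J}w$, and set $G=\tau^JE$. By Lemmas \ref{lin} and \ref{basic}, $G$ and $\tau G$ are ACM bundles. As $t$ runs over $(0,\infty)$, the slope of $\tau^J(\bu+t\bp)$ runs from $\mu(\bu_J)$ to $\mu(\tau^J\bp)>\xi$. So it equals $\mu=\mu(w)$ for some $t$. By Lemma \ref{transport}, $G_S$ is stable, and so is $G$. Since $\tau$ is an equivalence, $G$ is unobstructed, and $\Ext^2$ vanishes between two general such bundles.

We also need the estimate:
\begin{equation}\label{mumax}
\mu_{\max}(\tau G(-1))\le-\tfrac1{N-1}.
\end{equation}
By semicontinuity it suffices to bound the slopes of $\tau^{J+1}Y_S$, for very general curves. Choose $W\subset Z\cap S$ of length $2$. The inclusion $\cI_Z(1)_S\subset\cI_W(1)$ induces inclusions of all iterated syzygy bundles. So \eqref{mumax} follows from Lemma \ref{three} and \eqref{slopes}.

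By \eqref{tau}, $G$ is globally generated, and $G^*(1)$ is globally generated in codimension $1$. So $G|_L\cong\OO_L(1)^{d}\oplus\OO_L^{r-d}$ for general $L$. Let $Q$ be the structure sheaf of $l$ general lines. As in Lemma \ref{comp}, the object $G\oplus Q[-1]$ is unobstructed, and $\Ext^2$ vanishes between two general objects of this form. By Lemma \ref{two}, it remains to find full maps from $G$ and from $G^*(1)$ to $Q$. For either bundle, let $V$ be the space of sections killed by all maps to $\OO_L$, for general $L$. A full map exists as soon as $l\le\operatorname{codim}V$.

For $G^*(1)$ we have $\operatorname{codim}V\ge d$, since its sections generate the quotient $\OO_L^d$. On the other hand, $w^2\ge0$ gives $h(w)\le r+N(r-d)^2/r\le r+m(r-d)$. Hence $-k(w)=h(w)-(m+1)(r-d)\le d$, as required.

For $G$, let $r'$ and $d'$ be the rank and degree of the subsheaf generated by $V$. Along the surface swept out by the lines, $V$ spans a space of dimension at most $d$. Stability, applied to the saturation of this subsheaf, gives:
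\[
d'\le\mu r'-\max(0,r'-d).
\]
The kernel of $V\otimes\OO_X\to G$ lies in $\tau G(-1)$, so \eqref{mumax} gives $\dim V\le r'+(N-1)d'$. Since $(N-1)(1-\mu)>1$, the resulting bound is largest for $r'=d$. Therefore:
\[
\dim V\le d+(N-1)\mu d=Nd-(N-1)\mu(r-d)\le Nd-(m-2)(r-d).
\]
The last number equals $\hh^0(G)+k(w)$, so $\operatorname{codim}V\ge-k(w)$.
\end{proof}

\begin{proof}[Proof of part \eqref{suf} of the Theorem]
Let $v=(r,d,s)$ satisfy \eqref{star} and \eqref{prim}. At an unobstructed stable bundle, the moduli space is smooth of dimension $1-\chi(v,v)=\delta+1$. So it is enough to find an unobstructed stable ACM bundle of class $v$. By Theorem \ref{thmfew} we may assume $k(v)<0$, and then $J\ge1$.

Let $v'=v+l\bp$, where $l\ge0$ is the largest integer with $\chi(v',\bu_J)\le0$. The class $v'$ depends only on $r$ and $d$. Suppose that:
\begin{equation}\label{zone}
\alpha(\tau^{-J}v')\ge0 .
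\end{equation}
Write $v'=nw$ with $w$ primitive. Since $k(v)<0$, we can write $l=l_1+\dots+l_n$ with $0\le l_i\le l_1\le-k(w)$. Proposition \ref{top} gives bundles of classes $v_i=w-l_i\bp$, and:
\[
\chi(v_i,v_j)=-w^2/2-l_i\,d(w)-l_j\,\alpha(w)\le0 .
\]
If $n=1$ we are done. If $n>1$, condition \eqref{prim} makes this number negative when $i$ or $j$ equals $1$, and Lemma \ref{glue} concludes.

It remains to examine \eqref{zone}. For $J=1$ we have $\alpha(\tau^{-1}v')=h(v')-2r+d$. Let $v''$ be the class of rank $r$ and degree $d$ with $h=2r-d$. By \eqref{slopes} it satisfies:
\[
\chi(v'',\bu_1)=r-(N-1)(r-d)<0 .
\]
So $h(v')\ge2r-d$ by maximality, and \eqref{zone} always holds.

For $J\ge2$, write $v'=v_0-b\bp$, where $0\le b<1$ and $v_0$ lies in the real span of $\tau^J\be$ and $\tau^J\bff$. On this plane, $\alpha\circ\tau^{-J}$ is a linear function of $(r,d)$. It vanishes at the slope $\mu(\tau^J\be)>\xi$, and it is positive at the slope $\mu(\tau^J\bff)<\mu(\bu_J)$. So, for slopes in $[\mu(\bu_J),\mu(\bu_{J+1})]$, it is at least $\varepsilon_Jr$ for some $\varepsilon_J>0$. Thus \eqref{zone} holds as soon as $\varepsilon_Jr\ge\alpha(\tau^{-J}\bp)$. This leaves out finitely many classes.
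\end{proof}

\section{Applications}\label{apps}

\subsection{A Clifford inequality}
For rank $2$ and $c_1=1$, the bound on the number of sections in \cite{BF} is the inequality $v^2\ge-2$ on the K3 section. In higher rank the threefold imposes a stronger bound. By the case $J=0$, a stable ACM bundle with $2/g<\mu(E)<1/2$ satisfies:
\[
\hh^0(E)\le\left(\tfrac g2+1\right)c_1(E).
\]
Equality is attained for every such slope. For instance, for $g=6$ the surface $S$ carries stable sheaves of rank $5$ with $c_1=2$ and $\chi=9$, since their Mukai vector $(5,2,4)$ is primitive and isotropic. A stable ACM bundle on $X$ with this rank and degree has at most $8$ sections.

\subsection{Beyond the critical slope}
The transport of Lemma \ref{transport} also shows that, just outside the range of the Theorem, ACM bundles reproduce the deformation theory of all smooth curves in $X$.

\begin{prop}
Let $Z\subset X$ be a smooth curve and let $\varepsilon>0$. There is a stable ACM bundle with slope in $(\xi,\xi+\varepsilon)$ whose deformation space is the product of that of $Z$ in $X$ with a smooth germ. In particular, in this range of slopes there are generically non-reduced components of the moduli spaces of stable ACM bundles.
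\end{prop}

\begin{proof}
For $l\gg0$, let $Z'$ be the union of $Z$ and of $\hh^0(\cI_Z(l-1))$ general points. Then $Y=\cI_{Z'}(l)$ lies in $\cA$. For $S$ transverse to $Z$ and missing the points, $Y_S=\cI_{Z\cap S}(l)$.

The walls of $\cI_{Z\cap S}$ for tilt stability lie in a bounded region \cite{Mac}. So, for $l\gg0$, the sheaf $Y_S$ is $\sigma_q$-stable for all $q=(1,\frac12,y)$ with $y>1+N/4$. In the plane $r=1$, the segment joining the class of $Y$ to $\tau^{-j}\bp$ meets the line $\mu=1/2$ at a height which tends to infinity with $l$, uniformly in $j\ge1$. By \eqref{rec}, the classes of the $\tau^jY$ have $r,d>0$, and their slopes tend to $\xi$ from above.

Lemmas \ref{transport}, \ref{lin} and \ref{basic} now show that $\tau^jY$ is a stable ACM bundle for $j\ge2$. Its deformations are those of $Y$, that is, those of the subscheme $Z'$. Finally, by Nasu's theorem \cite{Na}, the Hilbert scheme of smooth connected curves on $X$ has a generically non-reduced component.
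\end{proof}

\end{document}
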